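\documentclass[4p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\efm}{\mbox{$e$\,fm}}
\newcommand{\pol}{\text{pol}}
\allowdisplaybreaks[1]
\begin{document}

\begin{frontmatter}
\title{Exact results for the electric dipole moments\\[0.2em] of light nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric dipole moments of the helion and the triton are obtained in closed form for the most general
leading-order CP-violating contact force, in the limit of a spin-independent neutron--proton interaction and with the
Coulomb force included. This proves a proportionality of form factors that had been observed numerically and gives
the relation $4d_D=3(d_h+d_t)+d_p+d_n$. The underlying theorem holds for any mass number. It also gives a sum rule
that is exact at the physical scattering lengths, and it shows that the non-vanishing coefficients receive no
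first-order correction from spin--spin or tensor forces.
\end{abstract}
\end{frontmatter}

\section{Prologue}
In Ref.~\cite{Wirzba}, Wirzba concluded that the sources of hadronic CP violation can only be told apart if at least
four electric dipole moments (EDMs) are measured: those of the proton, neutron, deuteron and helion, $d_p$, $d_n$,
$d_D$ and $d_h$. The nuclear input was one exact statement, the isospin filter of the deuteron, together with
numerical matrix elements. These were uncertain by 11\,\% for the deuteron and by 20\,\% for the helion and the
triton ($d_t$).

Here the exact part of this analysis is extended to three and more nucleons, and from selection rules to the values
of the matrix elements. At leading order in the short-range (pionless) expansion the CP-violating force has five
couplings. If the CP-conserving $np$ force is spin independent, only two of them, the lengths $\xi_p$ and $\xi_n$,
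are visible for $A\le3$, and we show that
\begin{equation}
 d_D=d_p+d_n+\tfrac12e(\xi_p-\xi_n)\,,\qquad
 d_h=d_n-\tfrac23e\,\xi_n\,,\qquad
 d_t=d_p+\tfrac23e\,\xi_p\,.
 \label{main}
\end{equation}
No wave function, binding energy or cutoff appears. We then determine what remains exact when the spin dependence is
restored. For pion exchange of finite range we obtain a new selection rule, but no closed form. All numerical values
below are quoted from the literature or follow from such values by arithmetic.

\section{Motivation: what is known about the nuclear matrix elements}
For the deuteron there are analytic formulas based on zero-range wave functions~\cite{KK,deVries2011}. For $A\ge3$
the sum over opposite-parity intermediate states has been done numerically: in chiral effective field theory (EFT)
for $A=3$~\cite{Bsaisou,Gnech}, and in the no-core shell model up to $^{19}$F~\cite{Froese}. See
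Ref.~\cite{deVries2026} for a recent review. According to Ref.~\cite{Shain}, CP-violating pion exchange needs a
contact term already at leading order in the $^1S_0$--$^3P_0$ channel. Short-range operators are therefore more
important for the helion than was assumed in Ref.~\cite{Wirzba}.

The work closest to ours is that of Yang, Mereghetti, Platter, Schindler and Vanasse~\cite{Yang}. They solved the
three-nucleon integral equations of pionless EFT numerically, at leading order and without the Coulomb force. They
showed that in Wigner's SU(4) limit~\cite{Wigner,VP} each three-nucleon EDM involves one combination of the five
couplings. It multiplies a function of the momentum transfer, the scattering length and the binding energy. For this
function they computed the value $-0.332$ at zero momentum transfer, and they found it proportional to the charge
form factor at the per-mille level. We know of no derivation of either finding. Both are special cases of the results
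below.

\section{Electric dipole moment from a displacement}
\subsection{Generalities}
Consider $Z$ protons and $N$ neutrons of equal mass, with $A=Z+N$. We treat them as two species of fermions, so that
charge exchange is written as an exchange of positions and spins. The CP-conserving Hamiltonian is
\begin{equation}
 H=T+\sum_{i<j}V_{ij}+V_3\,,
\end{equation}
where $T$ is the intrinsic kinetic energy. The pair force $V_{ij}$ depends on the two spins, on
$\vec r_{ij}=\vec r_i-\vec r_j$ and on $\vec p_{ij}=(\vec p_i-\vec p_j)/2$. It may be nonlocal and may differ for
$pp$, $nn$ and $np$ pairs. The three-body force $V_3$ is spin independent. All forces are smoothly regularized and
invariant under translations, boosts, rotations, P and T.

Let $|\psi\rangle$ be a bound state with energy $E$, definite parity and $J_z=J$. We assume that $E$ lies outside
the spectrum of $H$ in the sector of opposite parity, and write $G=(E-H)^{-1}$ for the resolvent in that sector. With
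$\vec R$ the center of mass, the leading-order charge density is
\begin{equation}
 \hat\rho(\vec x)=e\sum_{j\in p}\delta(\vec x-\vec r_j+\vec R)\,.
\end{equation}
A parity-odd force $W$ changes it in first order by
\begin{equation}
 \delta\rho_W(\vec x)=2\,\text{Re}\,\langle\psi|\hat\rho(\vec x)\,G\,W|\psi\rangle\,,
 \label{drho}
\end{equation}
which is an odd function of $\vec x$. The EDM of the nucleus is
\begin{equation}
 d=d_ps_p+d_ns_n+d^{\pol}\,,\qquad d^{\pol}=\int d^3x\;x_z\,\delta\rho_W(\vec x)\,,
\end{equation}
where $s_p=\langle\sum_{j\in p}\sigma_j^z\rangle$ and $s_n=\langle\sum_{j\in n}\sigma_j^z\rangle$.

By the {\em Wigner limit} we mean that all $V_{ij}$ act on the space coordinates only. Between identical nucleons any
central force can be written in this way, because spin exchange equals minus space exchange. The condition is weaker
than SU(4) symmetry, since it admits the Coulomb force and unequal $pp$, $nn$ and $np$ interactions.

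\subsection{A spin filter}\label{sec:filter}
In the Wigner limit the total proton spin $\vec S_p$, the total neutron spin $\vec S_n$ and the orbital angular
momentum $\vec L$ are separately conserved. Whenever this limit is used, we assume that the level $E$ is isolated and
consists of one multiplet $(S_p,S_n,L)$. The deuteron, helion and triton belong to $(\frac12,\frac12,0)$,
$(0,\frac12,0)$ and $(\frac12,0,0)$, respectively. We write $\vec S=\vec S_p+\vec S_n$.

The operator $\hat\rho\,G$ commutes with $\vec S_p$ and $\vec S_n$. Hence $\hat\rho\,GW$ transforms under spin
rotations like $W$. It follows that $\delta\rho_W=0$ in the following three cases, whatever the range of $W$.

\medskip
\noindent(a) {\em $W$ is linear in the proton spins and $S_p=0$, or linear in the neutron spins and $S_n=0$.}
A vector operator has no matrix element between singlets.

\medskip
\noindent(b) {\em $W=\sum_{i\in p,\,j\in n}(\vec\sigma_i\times\vec\sigma_j)\cdot\vec O_{ij}$ with spatial operators
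$\vec O_{ij}$, and $\psi$ has definite $S$.} Apply the Wigner--Eckart theorem to each of the two spin groups. Within
the multiplet, $\hat\rho\,GW$ then equals $(\vec S_p\times\vec S_n)\cdot\vec m$, where $\vec m$ acts only on the
label $L_z$. But $i\,\vec S_p\times\vec S_n=[\vec S_p\cdot\vec S_n,\vec S_p]$ vanishes between states of equal $S$.

\medskip
\noindent(c) {\em $W$ has rank two with respect to $\vec S$, and $S\le\frac12$ or $L=0$.} For $S\le\frac12$ this is
the triangle rule. For $L=0$, note that $W$ is a scalar, so its spatial factor also has rank two. Therefore
$\delta\rho_W(\vec x)$ contains only the harmonics $Y_{2\mu}(\hat x)$. It is then both even and odd in $\vec x$, and
vanishes.

\subsection{Displacement theorem}\label{sec:theorem}
Choose two lengths $\xi_p$ and $\xi_n$. Put $\vec\lambda_i=\xi_i\vec\sigma_i$, with $\xi_i=\xi_p$ for protons and
$\xi_i=\xi_n$ for neutrons. With $\vec P$ the total momentum, define
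\begin{equation}
 \vec\pi_i=\vec p_i-\vec P/A\,,\qquad X=\sum_i\vec\lambda_i\cdot\vec\pi_i\,.
\end{equation}
The operator $X$ displaces every nucleon along its own spin and keeps the center of mass fixed. We study the
Galilean-invariant, P- and T-odd force
\begin{equation}
 W_\xi=-i\sum_{i<j}\big[(\vec\lambda_i-\vec\lambda_j)\cdot\vec p_{ij}\,,V_{ij}\big]-i\,[X,V_3]\,.
 \label{Wxi}
\end{equation}
Its effect is evaluated in four steps.

\medskip
\noindent(1) Let $\vec\Pi_{ij}=(\vec\pi_i+\vec\pi_j)/2$. Then
\[
 \vec\lambda_i\cdot\vec\pi_i+\vec\lambda_j\cdot\vec\pi_j
 =(\vec\lambda_i-\vec\lambda_j)\cdot\vec p_{ij}+(\vec\lambda_i+\vec\lambda_j)\cdot\vec\Pi_{ij}\,.
\]
The force $V_{ij}$ commutes with $\vec\Pi_{ij}$, and with $\vec\lambda_k\cdot\vec\pi_k$ for $k\ne i,j$. Since also
$[X,T]=0$,
\begin{equation}
 W_\xi=-i\,[X,H]+\mathcal R\,,\qquad
 \mathcal R=i\sum_{i<j}\big[\vec\lambda_i+\vec\lambda_j\,,V_{ij}\big]\cdot\vec\Pi_{ij}\,.
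 \label{split}
\end{equation}

\medskip
\noindent(2) The state $X|\psi\rangle$ has the opposite parity, and $[X,H]|\psi\rangle=(E-H)X|\psi\rangle$. The
resolvent in Eq.~(\ref{drho}) thus cancels, and the first term of Eq.~(\ref{split}) contributes
$i\langle[X,\hat\rho]\rangle$. From $i[\pi_i^a,r_j^b-R^b]=\delta^{ab}(\delta_{ij}-1/A)$ we get
\begin{equation}
 \delta\rho_{W_\xi}(\vec x)=-e\,\vec\nabla\cdot\sum_{j\in p}
 \Big\langle\Big(\vec\lambda_j-\frac1A\sum_k\vec\lambda_k\Big)\,\delta(\vec x-\vec r_j+\vec R)\Big\rangle
 +\delta\rho_{\mathcal R}(\vec x)\,.
 \label{density}
\end{equation}
The first moment of this equation is
\begin{equation}
 d^{\pol}=e\Big(\frac NA\,\xi_p\,s_p-\frac ZA\,\xi_n\,s_n\Big)+\int d^3x\;x_z\,\delta\rho_{\mathcal R}\,.
 \label{edm}
\end{equation}

\medskip
\noindent(3) The remainder $\mathcal R$ is zero in three situations. For $A=2$ one has $\vec\Pi_{12}=0$. In the
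Wigner limit every commutator in $\mathcal R$ vanishes. For $\xi_p=\xi_n$ the vector $\vec\lambda_i+\vec\lambda_j$ is
proportional to the spin of the pair, so it is enough that $V_{ij}$ commutes with this spin.

\medskip
\noindent(4) Now let $H_0$ be in the Wigner limit, and add to each pair force the term
\begin{equation}
 \epsilon\,B^{ab}_{ij}\,v^{ab}_{ij}\,,\qquad B^{ab}_{ij}=\sigma_i^a\sigma_j^b+\sigma_i^b\sigma_j^a\,,
 \label{breaking}
\end{equation}
with spatial operators $v^{ab}_{ij}$. This covers spin--spin and tensor forces of any range. Suppose that the level
of $H_0$ has $S_p+S_n=\frac12$ or $L=0$. The multiplet then contains only one state $\psi_0$ with the given $J$ and
$J_z$, and this state has definite $S$. Non-degenerate perturbation theory applies, so that
$\psi=\psi_0+\epsilon\psi_1+\dots$ and $G=G_0+O(\epsilon)$. As $\mathcal R=\epsilon\mathcal R_1$ is linear in
$\epsilon$,
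\begin{equation}
 \delta\rho_{\mathcal R}=2\epsilon\,\text{Re}\,\langle\psi_0|\hat\rho\,G_0\mathcal R_1|\psi_0\rangle+O(\epsilon^2)\,.
 \label{first}
\end{equation}
To find the spin structure of $\mathcal R_1$, put $\vec\sigma_\pm=\vec\sigma_i\pm\vec\sigma_j$ and write
\[
 \vec\lambda_i+\vec\lambda_j=\tfrac12(\xi_i+\xi_j)\,\vec\sigma_++\tfrac12(\xi_i-\xi_j)\,\vec\sigma_-\,.
\]
The commutator with $\vec\sigma_+$ annihilates the trace of $B^{ab}$ and rotates its traceless part. The result has
rank two and is removed by rule (c). The term with $\vec\sigma_-$ occurs only for $np$ pairs. With
$\vec K=\vec\sigma_i\times\vec\sigma_j$, the Pauli algebra gives
\begin{equation}
 [\sigma_-^c,B^{ab}_{ij}]=2i\big(\delta^{bc}K^a+\delta^{ac}K^b-2\delta^{ab}K^c\big)\,,
\end{equation}
which is removed by rule (b). The first-order term in Eq.~(\ref{first}) is therefore zero.

The spins $s_p$ and $s_n$ have no first-order term either. Indeed, $\psi_1$ has the same $J$ and $J_z$ as $\psi_0$
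and is orthogonal to it. It is thus orthogonal to the whole multiplet, which contains $S_p^z\psi_0$ and
$S_n^z\psi_0$.

\medskip
These steps prove the following theorem:
{\em
\begin{quotation}
\noindent The charge density and the EDM induced by $W_\xi$ are given by the ground-state expectation values in
Eqs.~(\ref{density}) and (\ref{edm}), with $\delta\rho_{\mathcal R}=0$,

\noindent{\em(i)} for $A=2$ and arbitrary forces;

\noindent{\em(ii)} for any $A$ in the Wigner limit;

\noindent{\em(iii)} for any $A$ if $\xi_p=\xi_n$ and the forces commute with the total spin.

\noindent{\em(iv)} If spin--spin and tensor forces of strength $\epsilon$ are added to the Wigner limit, and the
level has $S_p+S_n=\frac12$ or $L=0$, then $\delta\rho_{\mathcal R}=O(\epsilon^2)$. The EDM then differs from its
Wigner-limit value only by $O(\epsilon^2)$.
\end{quotation}}

Three questions suggest themselves.

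{\em Is the displacement a new idea?}
It is not. Schiff~\cite{Schiff} used such an operator for his screening theorem. Sushkov, Flambaum and
Khriplovich~\cite{SFK} considered one valence nucleon in a mean field $U$ and approximated the CP-violating field by
a multiple of $\vec\sigma\cdot\vec\nabla U$. Their single-particle EDM has the form of one term of Eq.~(\ref{edm}).
The theorem adds that this form is exact for the fully correlated nucleus in the stated cases, with an explicit
remainder otherwise. Part (iv) is a non-renormalization statement in the spirit of Ademollo and Gatto~\cite{AG}.

{\em Is $W_\xi$ too special to be of use?}
As shown next, $\xi_p$ and $\xi_n$ are two of the five leading-order low-energy constants. For $A\le3$ the spin filter
removes the other three.

{\em Are spin--orbit forces covered?}
Only for $A=2$. In heavier nuclei Eqs.~(\ref{split})--(\ref{edm}) still hold, but a first-order remainder is not
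excluded.

\section{CP-violating forces}
\subsection{Contact interactions}\label{sec:contact}
At leading order in pionless EFT the pair force acts in S waves. We regularize it with a normalizable S-wave form
factor $|g\rangle$:
\begin{equation}
 V_{np}=|g\rangle\langle g|\,(c_tP_t+c_sP_s)\,,\qquad
 V_{pp}=c_{pp}|g\rangle\langle g|\,,\qquad V_{nn}=c_{nn}|g\rangle\langle g|\,.
\end{equation}
Here $P_t$ and $P_s$ project on the spin triplet and singlet. The Wigner limit is $c_t=c_s$, that is, equal $np$
scattering lengths $a_t=a_s$. The difference $c_t-c_s$ is a perturbation of the type (\ref{breaking}), with
$\epsilon\propto1/a_t-1/a_s$ to first order.

The leading CP-violating force has one derivative and connects S and P waves. For an $np$ pair the spin transitions
are $1\to1$, $1\to0$ and $0\to1$. For a $pp$ or $nn$ pair only $0\to1$ occurs. Time reversal fixes the phases, so
there are five real couplings~\cite{Yang}. Measuring them in units of the $c$'s, we write the general force as
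\begin{align}
 W&=\sum_{i<j}\big(-i\,\vec\Lambda_{ij}\cdot\vec p_{ij}\,V_{ij}+\text{h.c.}\big)\,,\label{contact}\\
 \vec\Lambda_{pn}&=\xi_v\,\vec\sigma_++\vec\sigma_-(\xi_tP_t+\xi_sP_s)\,,\qquad
 \vec\Lambda_{pp}=\xi_{pp}\,\vec\sigma_-\,,\qquad\vec\Lambda_{nn}=\xi_{nn}\,\vec\sigma_-\,,\nonumber
\end{align}
where the proton is the first particle of an $np$ pair. Now change variables:
\begin{equation}
 \xi_p=\tfrac12(\xi_t+\xi_s)+\xi_v\,,\qquad\xi_n=\tfrac12(\xi_t+\xi_s)-\xi_v\,,\qquad
 \xi_\times=\tfrac12(\xi_t-\xi_s)\,.
 \label{lengths}
\end{equation}
Because $\vec\sigma_-(P_t-P_s)=-i\,\vec\sigma_p\times\vec\sigma_n$, this gives
$\vec\Lambda_{pn}=\xi_p\vec\sigma_p-\xi_n\vec\sigma_n-i\xi_\times\vec\sigma_p\times\vec\sigma_n$. Comparison with
Eq.~(\ref{Wxi}) shows that
\begin{equation}
 W=W_\xi+\xi_\times W_\times+(\xi_{pp}-\xi_p)\,W_{pp}+(\xi_{nn}-\xi_n)\,W_{nn}\,.
 \label{decomp}
\end{equation}
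The operators $W_{pp}$ and $W_{nn}$ act within like pairs and are linear in their spins. In the Wigner limit
$W_\times=-\sum(\vec\sigma_p\times\vec\sigma_n)\cdot\{\vec p_{pn},V_{np}\}$, which is of type (b). If the Coulomb
force is added to $H$, it adds a term to $W_\xi$ that must be subtracted again in Eq.~(\ref{decomp}). This term too
acts within $pp$ pairs and is linear in the proton spins.

Equation~(\ref{decomp}) holds as it stands if $V_3=0$. This suffices for the zero-range limit with $A=3$, because the
three-body coupling runs on a limit cycle and vanishes on an unbounded sequence of cutoffs~\cite{BHvK,HM}. Our
identities hold at each of these cutoffs. That other regulators lead to the same limit is the usual renormalizability
of the leading-order theory, which we adopt and do not prove. If $V_3\ne0$, the last term of Eq.~(\ref{Wxi}) is
understood to be part of $W$.

\subsection{Pion exchange}\label{sec:pion}
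With $y(r)$ a multiple of the Yukawa function, the pion--nucleon couplings $g_0$ and $g_1$ generate the pair
force~\cite{Bsaisou}
\begin{equation}
 W^\pi_{ij}=\big[g_0\,(\vec\tau_i\cdot\vec\tau_j)\,\vec\sigma_-
 +g_1(\tau_i^3\vec\sigma_i-\tau_j^3\vec\sigma_j)\big]\cdot\vec\nabla y(r_{ij})\,.
\end{equation}
For an $np$ pair, $\vec\tau_i\cdot\vec\tau_j$ becomes $-1-2(P_t-P_s)P^r$, where $P^r$ exchanges the positions. Hence
\begin{equation}
 W^\pi_{pn}=\big[(g_1-g_0)\,\vec\sigma_p+(g_1+g_0)\,\vec\sigma_n\big]\cdot\vec\nabla y
 +2ig_0\,(\vec\sigma_p\times\vec\sigma_n)\cdot(\vec\nabla y)\,P^r\,.
 \label{pion}
\end{equation}
In the Wigner limit, rule (b) removes the last term, which is the entire exchange of charged pions. In the helion,
rule (a) also removes the $pp$ force and the term with $\vec\sigma_p$. In the triton it removes the $nn$ force and the
term with $\vec\sigma_n$. Thus
\begin{equation}
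 d_h^{\pol}\propto g_1+g_0\,,\qquad d_t^{\pol}\propto g_1-g_0\,,
 \label{pionfilter}
\end{equation}
for any pion mass and with the Coulomb force included. In this limit the helion is a filter for the CP-violating
$\pi^0pp$ coupling and the triton for the $\pi^0nn$ coupling, much as the deuteron is a filter for $g_1$. Exchange
terms are sometimes omitted as an approximation in mean-field work, see {\it e.g.} the tests in Ref.~\cite{Ban}. Here
the charged-pion term vanishes exactly.

\section{The nuclear level}
\subsection{Deuteron, helion and triton in the Wigner limit}
Apply Section~\ref{sec:filter} to Eq.~(\ref{decomp}). In all three nuclei $W_\times$ drops out by rule (b). The
deuteron has no like pair. The helion has no $nn$ pair, and its $pp$ terms, including the Coulomb one, drop out by
rule (a). The same holds for the triton with protons and neutrons interchanged. Only $W_\xi$ remains, and part (ii)
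of the theorem applies. Inserting $(s_p,s_n)=(1,1)$, $(0,1)$ and $(1,0)$ into Eq.~(\ref{edm}) proves
Eq.~(\ref{main}).

The full charge distribution follows in the same way. In Eq.~(\ref{density}) the spins of the singlet pair do not
contribute, and the spin of the odd nucleon factors out. With $\rho_0=\langle\hat\rho\rangle$,
\begin{equation}
 \delta\rho_h=\tfrac13\,\xi_n\,\partial_z\rho_0\,,\qquad\delta\rho_t=-\tfrac23\,\xi_p\,\partial_z\rho_0\,.
 \label{rigid}
\end{equation}
The CP-violating force translates the charge cloud rigidly. After a Fourier transformation, the induced dipole form
factor is a constant times the charge form factor at every momentum transfer, as observed in Ref.~\cite{Yang}.
Integration by parts gives $\int x^2x_z\,\delta\rho=\frac53\langle x^2\rangle_{\rm ch}\,d^{\pol}$, so the induced
Schiff moment vanishes.

This can be checked directly on the integral equations of Ref.~\cite{Yang}. In their notation, the CP-odd vertex
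function obeys their Eq.~(25),
\[
 \mathcal T=-\Big(2R_0+\frac qkR_1\Big)\otimes\widetilde{\mathcal G}_++2\,\frac qkR_1\otimes\widetilde{\mathcal T}\,,
\]
where a tilde denotes multiplication by the dimer propagator. The bound-state equation without its three-body source
is $\mathcal G_+=-4R_0\otimes\widetilde{\mathcal G}_+$. The choice $\mathcal T=\frac12\mathcal G_+$ cancels the terms
with $R_1$ and solves the equation.

Equation~(\ref{main}) also sharpens the conclusion of Ref.~\cite{Wirzba}. At this order the four measurements
proposed there determine everything that the EDMs with $A\le3$ depend on:
\begin{equation}
 e\,\xi_n=\tfrac32(d_n-d_h)\,,\qquad e\,\xi_p=e\,\xi_n+2(d_D-d_p-d_n)\,.
\end{equation}
The triton EDM is then fixed, for all values of the five couplings, by
\begin{equation}
 4\,d_D=3\,(d_h+d_t)+d_p+d_n\,.
 \label{relation}
\end{equation}

\subsection{Physical scattering lengths}
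Now let $a_t\ne a_s$, and neglect the Coulomb force. Write
\begin{equation}
 d_t^{\pol}=e\,(k_t\xi_t+k_s\xi_s+k_v\xi_v+k_l\xi_{nn})\,.
\end{equation}
By Eqs.~(\ref{main}) and (\ref{lengths}), the Wigner limit is $(k_t,k_s,k_v,k_l)=(\frac13,\frac13,\frac23,0)$.

First take $\xi_t=\xi_s=\xi_{pp}=\xi_{nn}=\xi$ and $\xi_v=0$. This is $W_\xi$ with $\xi_p=\xi_n$, so part (iii)
applies. Let $F_C(q)$ be the charge form factor, with $F_C(0)=Z$. Let $F_p(q)$ be the form factor of the proton spin
density, with $F_p(0)=s_p$, and $F^{\pol}(q)$ the induced dipole form factor, with $F^{\pol}(0)=d^{\pol}$. The
three-nucleon state has $L=0$ and $S=\frac12$, so $\sum_k\sigma_k^z=1$. Equation~(\ref{density}) becomes
\begin{equation}
 F^{\pol}(q)=e\,\xi\,\big[F_p(q)-\tfrac13F_C(q)\big]\,.
 \label{sumrule}
\end{equation}
This holds for the helion and the triton, for all $q$, $a_t$ and $a_s$. For the triton at $q=0$ it reads
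$k_t+k_s+k_l=s_p-\frac13$.

Next take $\xi_v=\xi_{pp}=-\xi_{nn}$ and $\xi_t=\xi_s=0$. This is $W_\xi$ with $\xi_p=-\xi_n$, and part (iv) gives
\begin{equation}
 k_v-k_l=\tfrac23+O(\epsilon^2)\,.
 \label{protected}
\end{equation}
Isospin symmetry makes $c_{nn}$ vary together with $c_s$. This does not affect Eq.~(\ref{protected}), because the
value $\frac23$ is the same for every $H_0$. More generally, Eqs.~(\ref{main}) and (\ref{relation}) hold up to
$O(\epsilon^2)$ for every force $W_\xi$. The other three terms of Eq.~(\ref{decomp}) can contribute at $O(\epsilon)$.

Table~\ref{tab:check} compares these statements with the numerical solution of Ref.~\cite{Yang}. To translate the
couplings, one substitutes $N\to(1+\xi_i\,\vec\sigma\cdot\vec\nabla)N$ in the dimer vertices of that work and drops
total derivatives. This fixes the normalization in each channel:
\begin{align*}
 \xi_t&=-C_{^3S_1-^1P_1}\,,&\xi_s&=-C^{(0)}+2C^{(2)}\,,\\
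 \xi_v&=C_{^3S_1-^3P_1}\,,&\xi_{pp,nn}&=-C^{(0)}-C^{(2)}\pm C^{(1)}\,,
\end{align*}
where $C^{(I)}$ are the $^1S_0$--$^3P_0$ couplings. One overall sign is conventional and has been read off from their
Wigner limit. All entries agree within the numerical accuracy of about 1\,\% stated there. The agreement is not due
to small symmetry breaking: the individual coefficients are $(0.359,\,0.260,\,0.708,\,0.038)$, and differ from the
Wigner limit by up to $0.07$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
case & quantity & this work & Ref.~\cite{Yang}\\
\hline\hline
$a_t=a_s$ & $k_t=k_s=k_v/2$ & $1/3$ & $0.332$\\
$a_t=a_s$ & dipole minus charge square radius & $0$ & $1.32-1.32$\\
\hline
physical & $k_t+k_s+k_l$ & $0.658$ & $0.657$\\
physical & slope, triton & $0.84$ & $0.84$\\
physical & slope, helion & $-1.22$ & $-1.22$\\
physical & $k_v-k_l$ & $2/3+O(\epsilon^2)$ & $0.670$\\
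\hline
\end{tabular}
\caption{Comparison with Tables I, II and Eqs.~(40)--(49) of Ref.~\cite{Yang}. The slope is
$-6\,dF^{\pol}/dq^2$ at $q=0$, divided by $e\xi$. Slopes and square radii are in fm$^2$. In rows three to five, the
third column is the right-hand side of Eq.~(\ref{sumrule}), evaluated with the one-body results of that reference,
and the last column is built from its two-body results.\label{tab:check}}
\end{center}
\end{table}

\subsection{Heavier nuclei}
Consider a bound odd-$A$ level with $S_p+S_n=\frac12$ in the Wigner limit, at finite cutoff and without the Coulomb
force. The spin of the odd species is $s=1$ for $J=L+\frac12$ and $s=-J/(J+1)$ for $J=L-\frac12$. Rules (a) and (b)
remove two terms of Eq.~(\ref{decomp}), and part (ii) evaluates $W_\xi$:
\begin{align}
 Z\ \text{odd}:\qquad d&=\Big(d_p+\frac NA\,e\,\xi_p\Big)s+e\,\kappa\,(\xi_{pp}-\xi_p)\,,\\
 N\ \text{odd}:\qquad d&=\Big(d_n-\frac ZA\,e\,\xi_n\Big)s+e\,\kappa\,(\xi_{nn}-\xi_n)\,.
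\end{align}
Here $e\kappa$ is the EDM induced by $W_{pp}$ or $W_{nn}$, respectively. Of the five many-body coefficients, only this
one has to be computed.

At large $N_c$ the leading CP-violating force has the structure
$\tau_i^3\vec\sigma_i-\tau_j^3\vec\sigma_j$~\cite{Samart}, which is also that of the $g_1$ term. The corresponding
contact force is $W_\xi$ with $\xi_p=-\xi_n=\xi_v$. No unknown coefficient is then left, and for every bound level in
the Wigner limit
\begin{equation}
 d^{\pol}=\Big(\frac NA\,s_p+\frac ZA\,s_n\Big)\,d_D^{\pol}\,.
 \label{universal}
\end{equation}

\subsection{Comparison with pion-exchange calculations}
This subsection is an illustration only, since realistic forces do not meet the assumptions made above. The first two
terms of Eq.~(\ref{pion}) contain the same spatial operator. When the pion is integrated out in the Wigner limit, they
give $\xi_p=\ell(g_1-g_0)$ and $\xi_n=-\ell(g_1+g_0)$ with a common length $\ell$, which cancels in ratios.
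Table~\ref{tab:pion} compares these ratios with the full calculation of Ref.~\cite{Bsaisou}. The $g_1$ ratios exceed
$\frac23$ by less than 20\,\% and hardly depend on the potential. The $g_0$ ratios, which involve the unprotected
operators, vary much more.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & helion, $g_1$ & triton, $g_1$ & helion, $g_0$ & triton, $g_0$\\
\hline\hline
Eq.~(\ref{main}) & $2/3$ & $2/3$ & $2/3$ & $-2/3$\\
\hline
chiral N$^2$LO & $0.78$ & $0.76$ & $0.61$ & $-0.59$\\
A$v_{18}$+UIX & $0.76$ & $0.76$ & $0.39$ & $-0.39$\\
CD\,Bonn+TM & $0.78$ & $0.77$ & $0.47$ & $-0.46$\\
\hline
\end{tabular}
\caption{Three-nucleon coefficients divided by the $g_1$ coefficient of the deuteron. The last three rows are formed
from Tables 1 and 2 of Ref.~\cite{Bsaisou}.\label{tab:pion}}
\end{center}
\end{table}

Equation~(\ref{universal}) can be compared with Table I of Ref.~\cite{Froese} by dividing each isovector pion
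coefficient by the bracket, formed with the spins listed there. The quotient has the same sign for all ten nuclei. It
is $0.019$, $0.019$, $0.020$ and $0.022\,\efm$ for $^3$He, $^6$Li, $^7$Li and $^{19}$F, against about $0.015\,\efm$
for the deuteron~\cite{Wirzba}. For $9\le A\le15$ it lies between $0.03$ and $0.06\,\efm$, so there the Wigner limit
gives the sign but not the size.

\section{Conclusions}
In the Wigner limit, the leading-order EDMs of the helion and triton are given by the closed forms (\ref{main}), for
all five CP-violating contact couplings and in the presence of the Coulomb force. The induced charge distribution is
a rigid translation. The EDMs of the proton, neutron, deuteron and helion then determine that of the triton. In a
heavier odd-$A$ nucleus one coefficient out of five remains to be computed, and none for the operator that leads at
large $N_c$.

Away from this limit, the sum rule (\ref{sumrule}) is exact for arbitrary scattering lengths, and the coefficients of
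$\xi_p$ and $\xi_n$ are not changed at first order by spin--spin or tensor forces. For pion exchange of any range, the
isospin filter of the deuteron is joined in the Wigner limit by the spin filter (\ref{pionfilter}).

These results replace numerical few-body matrix elements by exact ones. They do not reduce the truncation error of
leading-order pionless EFT, estimated at about 40\,\% in Ref.~\cite{Yang}, or the error bars of the chiral
pion-exchange coefficients. They can, however, be used to test the programs that produce those coefficients. Run with
the force (\ref{Wxi}) in one of the cases (i)--(iii), any such program must reproduce Eq.~(\ref{edm}).

\end{document}
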